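\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hred}{/\!/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\title{A non-cyclotomic symplectic singularity}
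\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard examples of conical symplectic singularities have equations with coefficients in a cyclotomic field. We give one which does not, even formally at its vertex. It is the quotient of a nilpotent orbit closure in $\mathfrak{so}_{56}$ by the Janko group $J_1$. By contrast, the Hamiltonian reduction of a symplectic vector space by any reductive group is unchanged by field automorphisms which fix the roots of unity. Hence not every symplectic singularity is locally such a reduction. We find the smallest field of definition of the example, and list its Galois conjugates.
\end{abstract}

\maketitle

\section{Introduction}

Namikawa proved in \cite{Nam} that there are only finitely many conical symplectic singularities of a given dimension and maximal weight. Each of them therefore has finitely many conjugates under $\Aut(\C)$, and one can ask which number fields are needed to write them down. Is a cyclotomic field always enough? (Definitions are in Section \ref{sec:background}.)

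The main families of examples suggest that it is.
\begin{itemize}
\item The quotient of a symplectic vector space by a finite group is defined over a cyclotomic field, by Brauer's theorem on splitting fields.
\item Normalized nilpotent orbit closures and their Slodowy slices are defined over $\Q$.
\item Conical quiver varieties and hypertoric varieties are defined over $\Q$.
\item The Coulomb branches of \cite{BFN} are defined over $\Q$, because their coordinate rings are homology groups.
\end{itemize}

A second question is whether every symplectic singularity is locally a Hamiltonian reduction $W\hred H$ of a symplectic vector space by a reductive group, that is, a Higgs branch. This question is folklore, and a negative answer is expected, but we know of no proof which allows arbitrary $H$ and $W$. We have not seen the first question in print. One example settles both.

\begin{thm}\label{thm:main}
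There is a conical symplectic singularity $X$ whose germ at the vertex has no rational form over any cyclotomic field. Moreover, for every $r\geq0$, every complex reductive group $H$ (connected or not) and every symplectic representation $W$ of $H$, the germ $(X\times\C^r,0)$ is not isomorphic to $(W\hred H,0)$.
\end{thm}

Here $W\hred H$ may be given either its scheme structure or its reduced structure. When it is irreducible it may also be replaced by its normalization.

Let $\Gamma=J_1$ be the first Janko group, and let $F=\Q(\sqrt5)$. The group $\Gamma$ has an absolutely irreducible representation $V_F$ of dimension $56$ over $F$, with an invariant symmetric form $b$. Put $V=V_F\otimes_F\C$. The variety
\[
Z=\{x\in\mathfrak{so}(V)\mid x^2=0\}
\]
has two irreducible components. Let $Y$ be one of them, and define
\[
X=Y/\Gamma,\qquad K=F\bigl(\sqrt{\det b}\,\bigr).
\]
Nebe \cite{Neb} computed $\det b$. For a suitable choice between the two conjugate representations of dimension $56$, her result says that
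\[
K=\Q\left(\sqrt{\frac{31+5\sqrt5}{2}}\right).
\]
The Galois closure of this quartic field has the dihedral group of order $8$ as its Galois group.

\begin{thm}\label{thm:detailed}
With this notation, the following hold.
\begin{enumerate}
\item\label{pa:construct} The variety $X$ is a conical symplectic singularity of dimension $756$. It has a rational form over $K$ as a graded Poisson variety.
\item\label{pa:field} The field $K$ is not Galois over $\Q$.
\item\label{pa:moduli} Let $\sigma\in\Aut(\C)$ and $r\geq0$. The germs $(X\times\C^r,0)$ and $(X^\sigma\times\C^r,0)$ are isomorphic if and only if $\sigma$ fixes $K$ pointwise. The germ $(X,0)$ has a rational form over $k\subset\C$ if and only if $K\subset k$.
\item\label{pa:higgs} If $\sigma\in\Aut(\C)$ fixes every root of unity, then $(W\hred H)^\sigma\cong W\hred H$ as graded Poisson schemes, for every reductive $H$ and every symplectic representation $W$.
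\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is a consequence of parts \ref{pa:field}, \ref{pa:moduli} and \ref{pa:higgs}. Parts \ref{pa:construct} and \ref{pa:field} are proved in Section \ref{sec:construction}, part \ref{pa:moduli} in Section \ref{sec:pfaffians}, and part \ref{pa:higgs} in Section \ref{sec:higgs}.

The proof rests on a scalar which can be read off from the singularity without making any choices. A skew element of $\Q[\Gamma]$ acts on $V$ by an element of $\mathfrak{so}(V)$, whose Pfaffian is a priori defined only up to sign. The component $Y$ fixes the sign. We show that the germ of $X$ determines $V$, the action of $\Gamma$ and the component $Y$, so that it determines these Pfaffians.

Several ingredients come from earlier work. That $K$ is not Galois is due to Nebe \cite{Neb}. We include a short proof by the modular method of Nebe and Parker \cite{NP}, so that Theorem \ref{thm:main} does not depend on the exact value of $\det b$. It is well known that characters do not determine homomorphisms to $\SO_{2n}$ up to conjugacy; see Larsen \cite{Lar}. We recover a cover from a local fundamental group as Prill did for quotient singularities \cite{Pri}. For fusion categories, Morrison and Snyder \cite{MS} disproved the analogous cyclotomicity statement using scalars independent of all choices, and they pointed out that such a result excludes constructions which preserve cyclotomicity.

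The method has limits. Our example is an irreducible component of a \emph{reducible} Hamiltonian reduction (see Section \ref{sec:higgs}), so it does not decide whether every symplectic singularity is such a component. The method also says nothing about singularities defined over $\Q$, such as the minimal orbit closure of $E_8$. We do not know whether there are non-cyclotomic examples which are isolated, or which have a symplectic resolution.

\section{Background}\label{sec:background}

\subsection{Rational forms and conjugates}

Two germs of complex schemes of finite type are \emph{isomorphic} if their completed local rings are isomorphic as $\C$-algebras. By Artin's approximation theorem, they are then isomorphic as analytic germs \cite[Corollary 1.6]{Art}. Isomorphisms of germs need not respect a grading or a Poisson bracket.

\begin{defn}
Let $k$ be a subfield of $\C$. A \emph{rational form} of a germ $(X,x)$ over $k$ is a scheme $X_k$ of finite type over $k$, with a $k$-point, whose base change to $\C$ has germ isomorphic to $(X,x)$.
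\end{defn}

For $\sigma\in\Aut(\C)$, we write $X^\sigma$ for the scheme obtained by applying $\sigma$ to the coefficients of the equations of $X$. We use the same notation for vector spaces, forms and representations. If $(X,x)$ has a rational form over $k$, then it is isomorphic to its conjugate under every $\sigma\in\Aut(\C/k)$. Recall also that the fixed field of $\Aut(\C/k)$ is $k$. We write $\Qab$ for the union of the cyclotomic fields.

\subsection{Symplectic singularities}

A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form whose pullback to a resolution extends to a regular $2$-form \cite{Bea}. It is a \emph{conical symplectic singularity} if moreover it is affine, its coordinate ring is nonnegatively graded with $\C$ in degree zero, and the form is homogeneous of positive weight. The vertex is denoted by $0$.

\begin{example}\label{ex:orbits}
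The normalization of a nilpotent orbit closure in a semisimple Lie algebra is a conical symplectic singularity \cite{Pan,Bea}. The quotient of a conical symplectic singularity by a finite group preserving the form and the grading is again one \cite[Proposition 2.4]{Bea}.
\end{example}

A symplectic representation $W$ of a reductive group $H$ has a quadratic moment map $\mu\colon W\to\mathfrak h^*$. Its \emph{Hamiltonian reduction} is the graded Poisson scheme
\[
W\hred H=\operatorname{Spec}\C[\mu^{-1}(0)]^H.
\]

\subsection{The Janko group}\label{sec:janko}

We need the following facts. The first two are in \cite{Atlas}, and the third is read from the Brauer tree modulo $11$ in \cite{HL}.
\begin{enumerate}
\item[(J1)] The group $\Gamma=J_1$ is simple of order $2^3\cdot3\cdot5\cdot7\cdot11\cdot19$, and all its automorphisms are inner.
\item[(J2)] It has two irreducible characters of degree $56$. They are Galois conjugate, their values generate $F=\Q(\sqrt5)$, and each occurs once in the permutation character of degree $266$.
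\item[(J3)] The prime $11$ splits in $F$. Given one of these characters, we can label the primes above $11$ as $\p$ and $\p'$ so that its reduction modulo $\p$ has two composition factors, of dimensions $7$ and $49$, while its reduction modulo $\p'$ is irreducible.
\end{enumerate}
By (J2), we may take $V_F$ to be a summand of the permutation module $F^{266}$, and $b$ to be the restriction of the standard inner product. Write $\rho$ for the action. Since $\Gamma$ is perfect, $\rho(\Gamma)\subset\SO(V)$.

\section{The singularity $X$}\label{sec:construction}

In this section we prove parts \ref{pa:construct} and \ref{pa:field} of Theorem \ref{thm:detailed}. We begin with the geometry of $Z$, which does not involve $\Gamma$.

Let $\g=\mathfrak{so}(V)$, and identify it with $\Lambda^2V$ using $b$. If $x\in Z$ then the image $U$ of $x$ is isotropic, and $x$ is a nondegenerate element of $\Lambda^2U$. In particular the rank of $x$ is even and at most $28$. For even $s<28$, Witt's theorem shows that the elements of rank $s$ form one $\SO(V)$-orbit $\cO_s$.

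The isotropic subspaces of dimension $28$ form two families, which are exchanged by every isometry of determinant $-1$. So the elements of rank $28$ form two orbits, and their closures $Y$ and $Y'$ are the components of $Z$. Writing $\cO$ for the open orbit in $Y$, we have
\[
Y=\cO\cup\cO_{26}\cup\dots\cup\cO_2\cup\{0\}.
\]
Equivalently, $Y$ is the union of the spaces $\Lambda^2L$ as $L$ runs over one family. Its dimension is $2\binom{28}{2}=756$. It spans $\g$, because $\g$ is simple.

\begin{lem}\label{lem:Y}
The variety $Y$ is normal, and $\pi_1(\cO)$ is cyclic. The smooth locus of each orbit closure in $Y$ is the orbit itself.
\end{lem}

\begin{proof}
Kempf's theorem \cite[Theorem 0]{Kem} says that if a parabolic subgroup of a connected reductive group $G$ acts completely reducibly on a subspace of a $G$-module, then the $G$-saturation of that subspace is normal. The stabilizer of $L$ acts irreducibly on $\Lambda^2L$, so $Y$ is normal.

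Sending $x$ to its image makes $\cO$ a fibre bundle over a flag variety of $\SO(V)$. The base is simply connected, and the fibre $\GL_{28}/\Sp_{28}$ has fundamental group $\Z$. Hence $\pi_1(\cO)$ is cyclic.

Consider the top exterior power of the Poisson bivector on the smooth locus of an orbit closure. It is a section of a line bundle, and it vanishes exactly at the points lying in smaller orbits. These points form a set of codimension at least $2$, so there are none.
\end{proof}

The two components of $Z$ can be told apart by a polynomial.

\begin{defn}
Choose a basis $e_1,f_1,\dots,e_{28},f_{28}$ of $V$ with $b(e_i,e_j)=b(f_i,f_j)=0$ and $b(e_i,f_j)=\delta_{ij}$, such that the span of the $e_i$ belongs to the family defining $Y$. For $x\in\g$, let $\Pf_Y(x)$ be the Pfaffian of the matrix of the alternating form $(u,v)\mapsto b(xu,v)$ in this basis.
\end{defn}

\begin{lem}\label{lem:pf}
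The polynomial $\Pf_Y$ is independent of the basis, and $\Pf_{Y'}=-\Pf_Y$. It is $\sqrt{\det b}$ times a nonzero polynomial defined over $F$.
\end{lem}

\begin{proof}
Two bases with the given inner products differ by an isometry. Its determinant is $1$ if the two spans of the $e_i$ lie in the same family, and $-1$ otherwise. A change of basis multiplies a Pfaffian by its determinant, which proves the first sentence.

Let $T$ be the matrix expressing our basis in an $F$-basis of $V_F$. The Gram matrix of our basis has determinant $(-1)^{28}=1$, so $(\det T)^2\det b=1$. Now $\Pf_Y$ is $\det T$ times the Pfaffian computed in the $F$-basis.
\end{proof}

\begin{thm}\label{thm:exists}
The variety $X$ is a conical symplectic singularity, with a rational form over $K$ as a graded Poisson variety.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:Y} and Example \ref{ex:orbits}.

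An element $\sigma\in\Aut(\C/K)$ acts on $V=V_F\otimes_F\C$, preserves $Z$, and permutes its two components. The polynomial $\Pf_{\sigma Y}$ is obtained by applying $\sigma$ to the coefficients of $\Pf_Y$. These coefficients lie in $K$, so $\sigma Y=Y$ by Lemma \ref{lem:pf}. Thus $Y$ is defined over $K$. The grading, the action of $\Gamma$, and the Poisson bracket given by the trace form on $\g$ are all defined over $F$. Taking $\Gamma$-invariants commutes with extension of scalars, so we obtain the required form of $X$.
\end{proof}

\begin{lem}\label{lem:eleven}
The valuation of $\det b$ is odd at $\p$ and even at $\p'$. Hence $K$ is not Galois over $\Q$.
\end{lem}

\begin{proof}
Complete at either prime. We obtain a representation over $\Q_{11}$. Choose a $\Gamma$-stable lattice $M$ which is maximal subject to being contained in its dual $M^\#$. Then $11M^\#\subset M$. Indeed, if $M^\#/M$ had exponent $11^a$ with $a\geq2$, then $M+11^{a-1}M^\#$ would be a larger such lattice.

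The valuation of $\det b$ has the same parity as $d=\dim M^\#/M$. The module $M^\#/M$ is a quotient of $M^\#/11M^\#$. By (J3), we have $d\in\{0,56\}$ at $\p'$, and $d\in\{0,7,49,56\}$ at $\p$. It remains to exclude $0$ and $56$ at $\p$.

In either case we can rescale $b$ so that $M=M^\#$. Let $S$ be a simple submodule of $M/11M$. Then $S^\perp$ is a simple submodule of the other dimension, so $M/11M=S\oplus S^\perp$. Lift bases of the two summands to a basis $\{u_i\}\cup\{v_j\}$ of $M$. The lattices
\[
M_1=\langle u_i,11v_j\rangle\qquad\text{and}\qquad M_2=\langle 11u_i,v_j\rangle
\]
are both $\Gamma$-stable. Let $x$ send $v_1$ to $u_1/11$ and kill the other basis vectors. It preserves $M_1$, so the coefficients in the Schur relation
\[
\frac{|\Gamma|}{56}\,x=\sum_{\gamma\in\Gamma}\tr\bigl(x\rho(\gamma)^{-1}\bigr)\rho(\gamma)
\]
lie in $\Z_{11}$. Since $|\Gamma|/56=3\cdot5\cdot11\cdot19$, the operator $11x$ preserves every $\Gamma$-stable lattice. But it sends $v_1\in M_2$ to $u_1\notin M_2$, a contradiction.

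Therefore $K/F$ is ramified at $\p$ and unramified at $\p'$. In a Galois extension of $\Q$, all primes above $11$ have the same ramification index.
\end{proof}

This agrees with Nebe's value, since $(31+5\sqrt5)/2$ has norm $11\cdot19$.

\section{Rational forms and Pfaffians}\label{sec:pfaffians}

Here we prove part \ref{pa:moduli} of Theorem \ref{thm:detailed}. The ``if'' directions follow from Theorem \ref{thm:exists}. For the converses we must compare $X$ with its conjugates, so we name the data from which they are built.

\begin{defn}
An \emph{oriented representation} is a quadruple $(V,b,\rho,Y)$, where $(V,b)$ is a nondegenerate complex quadratic space of dimension $56$, the homomorphism $\rho\colon\Gamma\to\SO(V)$ is nontrivial, and $Y$ is a component of $\{x\in\mathfrak{so}(V)\mid x^2=0\}$.
\end{defn}

Fix $r\geq0$ and two oriented representations $(V_i,b_i,\rho_i,Y_i)$, for $i=1,2$. Put
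\[
\g_i=\mathfrak{so}(V_i),\qquad C_i=Y_i\times\C^r,\qquad X_i=C_i/\Gamma,
\]
where $\Gamma$ acts trivially on $\C^r$. Let $q_i\colon C_i\to X_i$ be the quotient map.

\begin{lem}\label{lem:lift}
If $(X_1,0)\cong(X_2,0)$, then there is a $\Gamma$-equivariant isomorphism of analytic germs $(C_1,0)\to(C_2,0)$.
\end{lem}

\begin{proof}
We first describe the cover $q_i$ intrinsically. The group $\Gamma$ acts faithfully on $Y_i$, since $Y_i$ spans $\g_i$ and $\Gamma$ is nonabelian simple. The fixed locus of a nontrivial element in the open orbit is a proper symplectic submanifold, and so has codimension at least $2$. Hence $q_i$ is \'etale in codimension one. By purity of the branch locus, it is \'etale over $X_i^\reg$.

The preimage $U_i=q_i^{-1}(X_i^\reg)$ is an open subset of $C_i^\reg$ whose complement has codimension at least $2$. By Lemma \ref{lem:Y}, $\pi_1(U_i)$ is cyclic. In the exact sequence
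\[
1\to\pi_1(U_i)\to\pi_1(X_i^\reg)\to\Gamma\to1,
\]
the subgroup $\pi_1(U_i)$ is therefore the largest solvable normal subgroup.

Choose $\Gamma$-invariant Hermitian norms on $\g_i\oplus\C^r$, and let $B_i(t)$ be the image in $X_i^\reg$ of the points of $U_i$ of norm less than $t$. Scaling shows that each inclusion $B_i(t)\subset X_i^\reg$ is a homotopy equivalence.

Let $\phi\colon(X_1,0)\to(X_2,0)$ be an analytic isomorphism. Choose small radii $t$, $t'$, $t''$ with
\[
\phi(B_1(t''))\subset B_2(t')\subset\phi(B_1(t)).
\]
These inclusions show that $\phi$ induces an isomorphism $\pi_1(B_1(t))\to\pi_1(X_2^\reg)$. It must match the largest solvable normal subgroups. Hence $\phi$ lifts to a holomorphic map $\tilde\phi\colon q_1^{-1}(B_1(t))\to U_2$.

Since $C_1$ is normal, $\tilde\phi$ extends holomorphically to a neighbourhood of $0$. It sends $0$ to $0$, the only point above the vertex. The same construction applies to $\phi^{-1}$, and the composites of the two lifts are deck transformations. So $\tilde\phi$ is an isomorphism of germs, and $\tilde\phi\gamma=\alpha(\gamma)\tilde\phi$ for an automorphism $\alpha$ of $\Gamma$. By (J1), $\alpha$ is inner. Composing $\tilde\phi$ with an element of $\Gamma$ makes it equivariant.
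\end{proof}

\begin{lem}\label{lem:linear}
If $(X_1,0)\cong(X_2,0)$, then there is an isometry $g\colon V_1\to V_2$ such that $gY_1g^{-1}=Y_2$ and $g\rho_1(\gamma)g^{-1}=\rho_2(\gamma)$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The cone $C_i$ is its own tangent cone at $0$, and its Zariski tangent space there is $\g_i\oplus\C^r$. Differentiating the map of Lemma \ref{lem:lift} gives an equivariant linear isomorphism
\[
\g_1\oplus\C^r\to\g_2\oplus\C^r
\]
which carries $C_1$ onto $C_2$. The vectors $v$ with $v+Y_i=Y_i$ form a proper $\SO(V_i)$-stable subspace of $\g_i$, and this subspace must be zero. So $\C^r$ is exactly the space of translations preserving $C_i$. Dividing by it, we obtain an equivariant linear isomorphism $\psi\colon\g_1\to\g_2$ with $\psi(Y_1)=Y_2$.

Now pass repeatedly to singular loci. By Lemma \ref{lem:Y}, $\psi$ matches the two orbits of elements of rank $2$. The projectivization of such an orbit is the variety of isotropic $2$-planes in $V_i$. The automorphism group of this variety is the projective orthogonal group of $V_i$ \cite{Dem}. Hence there is an isometry $g\colon V_1\to V_2$ such that $\psi$ and $\Ad g$ induce the same map on isotropic $2$-planes.

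Every element of the rank $2$ orbit is then an eigenvector of $\psi^{-1}\Ad g$. The orbit is irreducible, so it lies in one eigenspace, and it spans $\g_1$. Thus $\psi$ is a scalar multiple of $\Ad g$. It follows that $\Ad g$ is equivariant and carries $Y_1$ onto $Y_2$.

Finally, an isometry acting trivially on $\g_2$ is $\pm1$. So $g\rho_1(\gamma)g^{-1}=\pm\rho_2(\gamma)$ for each $\gamma$. The signs form a character of the perfect group $\Gamma$, so they are all $+$.
\end{proof}

\begin{thm}\label{thm:onlyif}
If $(X\times\C^r,0)\cong(X^\sigma\times\C^r,0)$, then $\sigma$ fixes $K$ pointwise. In particular, if $(X,0)$ has a rational form over $k$, then $K\subset k$.
\end{thm}

\begin{proof}
The variety $X^\sigma$ is built from the oriented representation $(V^\sigma,b^\sigma,\rho^\sigma,Y^\sigma)$. Lemma \ref{lem:linear} gives an isometry $g\colon V\to V^\sigma$ which matches the actions and the components. Taking traces, we see that $\sigma$ fixes the character of $\rho$. By (J2), it fixes $F$.

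Since $\rho$ is absolutely irreducible with character field $F$, we have $\rho(\Q[\Gamma])=\End_F(V_F)$. The adjoint with respect to $b$ corresponds to the involution $\gamma^*=\gamma^{-1}$ of $\Q[\Gamma]$. So every element of $\mathfrak{so}(V_F)$ is $\rho(a)$ for some $a\in\Q[\Gamma]$ with $a^*=-a$. By Lemma \ref{lem:pf}, we can choose such an $a$ for which
\[
\lambda=\Pf_Y(\rho(a))\in F^\times\sqrt{\det b}.
\]
The coefficients of $a$ are rational, and so
\[
\sigma(\lambda)=\Pf_{Y^\sigma}(\rho^\sigma(a))=\Pf_{gYg^{-1}}(g\rho(a)g^{-1})=\Pf_Y(\rho(a))=\lambda.
\]
Hence $\sigma$ fixes $F(\lambda)=K$.

If $(X,0)$ has a rational form over $k$, this applies to every $\sigma\in\Aut(\C/k)$. Therefore $K\subset k$.
\end{proof}

\section{Hamiltonian reductions}\label{sec:higgs}

We now prove part \ref{pa:higgs} of Theorem \ref{thm:detailed}, and deduce Theorem \ref{thm:main}. For connected groups the statement follows from highest weight theory, and for finite groups it holds because character values are sums of roots of unity. The general case combines the two.

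\begin{lem}\label{lem:pinning}
Let $H$ be a complex reductive group with identity component $H^0$. There is a finite subgroup $E\subset H$ which preserves a pinning of $H^0$ and satisfies $H=H^0E$.
\end{lem}

\begin{proof}
The group $H^0$ acts transitively on its pinnings. So the stabilizer $N\subset H$ of one pinning meets every component of $H$. Every complex linear algebraic group has a finite subgroup meeting all of its components \cite[Lemme 5.11]{BS}. Apply this to $N$.
\end{proof}

\begin{thm}\label{thm:higgs}
Let $W$ be a symplectic representation of a complex reductive group $H$, and let $\sigma\in\Aut(\C/\Qab)$. Then $(W\hred H)^\sigma\cong W\hred H$ as graded Poisson schemes.
\end{thm}

\begin{proof}
Take $E$ as in Lemma \ref{lem:pinning}, and let $T\subset B$ be the maximal torus and Borel subgroup of the pinning. The map $H^0\rtimes E\to H$ is surjective with finite kernel, so replacing $H$ by $H^0\rtimes E$ does not change the reduction.

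Give $H^0$ a split $\Q$-structure for which the pinning is rational. Automorphisms preserving the pinning come from automorphisms of the based root datum, so they are defined over $\Q$. Thus $H$ is defined over $\Q$, with $T$ split and $E\subset H(\Q)$. In particular $W^\sigma$ is again a symplectic representation of $H$, and $(W\hred H)^\sigma=W^\sigma\hred H$. If $\chi$ is the character of $W$, then the character of $W^\sigma$ is
\[
\chi^\sigma(h)=\sigma\bigl(\chi(\sigma^{-1}h)\bigr).
\]

Let $h=te$, where $t\in T$ has finite order $n$ and $e\in E$. The coordinates of $t$ are roots of unity, so $\sigma$ fixes $h$. Also $h$ lies in the finite group $T[n]\rtimes E$, so $\chi(h)\in\Qab$. Hence $\chi^\sigma(h)=\chi(h)$. Such elements are Zariski dense in $T\rtimes E$, so the two characters agree on this subgroup.

A semisimple element of $H$ normalizes some Borel subgroup of $H^0$ and a maximal torus in it \cite[Theorem 7.5]{Ste}. It is therefore conjugate into the normalizer of the pair $(B,T)$, which is $T\rtimes E$. A character takes the same value on an element and on its semisimple part, so $\chi^\sigma=\chi$. By complete reducibility, there is an $H$-linear isomorphism $f\colon W\to W^\sigma$.

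Let $f^*$ be the adjoint of $f$ with respect to the symplectic forms. The operator $f^*f$ is invertible, self-adjoint and $H$-linear. It has a square root $s$ which is a polynomial in $f^*f$, and $fs^{-1}$ is an $H$-linear symplectic isomorphism. This induces the required isomorphism of reductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every subfield of $\Qab$ is Galois over $\Q$, so $K\not\subset\Qab$ by Lemma \ref{lem:eleven}. The first statement now follows from Theorems \ref{thm:exists} and \ref{thm:onlyif}.

For the second, choose $\sigma\in\Aut(\C/\Qab)$ which is not the identity on $K$. By Theorem \ref{thm:higgs}, the germ $(W\hred H,0)$ is isomorphic to its conjugate under $\sigma$. The same is true of its reduced germ. If $W\hred H$ is irreducible, its normalization is a cone with a single point above $0$, and the same is true there too. By Theorem \ref{thm:onlyif}, the germ $(X\times\C^r,0)$ is not isomorphic to its conjugate.
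\end{proof}

\begin{rem}
Take $W=V\otimes\C^{28}$ and $H=\Gamma\times\Sp_{28}$. The zero fibre of the moment map consists of the maps $\C^{28}\to V$ with isotropic image. By the first fundamental theorem for $\Sp_{28}$, as used in \cite{KP}, the reduced variety underlying $W\hred H$ is
\[
Z/\Gamma=Y/\Gamma\,\cup\,Y'/\Gamma.
\]
This is defined over $F$, in agreement with Theorem \ref{thm:higgs}. The larger field $K$ is needed only to single out a component.
\end{rem}

\section{Galois conjugates}\label{sec:galois}

By Nebe's computation, $K$ is generated by a root of
\[
x^4-31x^2+209.
\]
All four roots are real. The number $209$ is neither a square nor five times a square, so the Galois group is dihedral of order $8$.

By Theorem \ref{thm:detailed}, two conjugates $X^\sigma$ and $X^\tau$ have isomorphic germs exactly when $\sigma$ and $\tau$ agree on $K$. So there are four conjugates. They have the same Hilbert series, and they remain pairwise non-isomorphic after taking the product with an affine space.

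The nontrivial automorphism of $K$ over $F$ fixes the representation of $\Gamma$, negates the Pfaffian, and takes $X$ to $X'=Y'/\Gamma$. The other two conjugates come in the same way from the second representation of dimension $56$. The orbit of $X$ under $\Aut(\C/\Qab)$ is $\{X,X'\}$. Although neither $X$ nor $X'$ has a cyclotomic form, their product has one over $\Q(\sqrt5)$, given by Weil restriction from $K$.

\end{document}
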